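# Short proofs of the bounds on bars in Lipschitz function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block, Manin and Weinberger filtered the space of maps to a simply connected complex by the Lipschitz constant. They proved that its finite bars have bounded length in three settings, and gave an example where they do not. We give short proofs of all four theorems. In particular, we do not use the shadowing principle or any earlier bound on the size of a homotopy.

## 1. Introduction

### 1.1. Background

Gromov [Gr2] asked how far the Lipschitz constant must rise along a homotopy between two $L$-Lipschitz maps $X\to Y$. Block, Manin and Weinberger [BMW] studied this question for cycles of every dimension in the mapping space, using persistent homology.

They state five main theorems, A–E. Theorem A, on nonpositively curved targets, follows directly from convexity, and we have nothing to add to its proof. We reprove the other four, which concern simply connected targets.

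### 1.2. Main results

We keep the lettering of [BMW]. Throughout, $X$ and $Y$ are finite simplicial complexes and $Y$ is simply connected. If $E$ is a space of continuous maps with the uniform topology, $E_L$ is its subspace of $L$-Lipschitz maps. The upper bounds take the form

$$H_m(E,E_L)\to H_m(E,E_{L'})\quad\text{is zero, with any coefficients.}\tag{$*$}$$

By the exact sequences of the pairs, $(*)$ has two consequences. An $(m-1)$-cycle in $E_L$ which bounds in $E$ already bounds in $E_{L'}$, and every class in $H_m(E)$ comes from $E_{L'}$. Thus $(*)$ controls both the deaths of finite bars and the births of infinite ones. We write $\log_+=\max\{\log,0\}$.

**Theorem B.** *Let $E$ be the based or free loop space of $Y$. Then $(*)$ holds with $L'=L+C(Y)(m+1)$. Hence the lengths of the finite bars of $PH_i(E,\operatorname{Lip})$ are bounded by a linear function of $i$.*

**Theorem C.** *Suppose $Y$ has positive weights, and let $E$ be the space of nullhomotopic maps $X\to Y$. Then $(*)$ holds with $L'=C(Y,\dim X,m)(L+1)$. Hence for each $i$ the finite bars of $PH_i(E,\log_+\operatorname{Lip})$ have bounded length.*

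**Theorem D.** *Suppose $Y$ is rationally an H-space, and let $E$ be any component of $\operatorname{Map}(X,Y)$ with $E_L\ne\emptyset$. Then $(*)$ holds with $L'=C(Y,\dim X,m)(L+1)$. Hence for each $i$ the finite bars of $PH_i(\operatorname{Lip}(X,Y),\log_+\operatorname{Lip})$ have bounded length.*

**Theorem E.** *For each integer $L\geq1$ there are homotopic $CL$-Lipschitz maps $f,g:\mathbb CP^2\times S^3\to S^3\vee S^3$ which are not homotopic through $cL^{4/3}$-Lipschitz maps. Here $c,C>0$ are absolute constants. Hence $PH_0$, taken with respect to $\log_+\operatorname{Lip}$, has a finite bar born by time $\log L+O(1)$ and of length at least $\frac13\log L-O(1)$.*

### 1.3. Relation to earlier proofs

In [BMW], Theorem C rests on Manin's shadowing principle and on his nullhomotopy theorem [Man]. A further application of shadowing corrects the relative class of the nullhomotopy. We keep Manin's idea of running the weight automorphisms very slowly. The new step is to run them *on the cone over the domain*, which the given nullhomotopy maps to $Y$. The cone is contractible, so there are no obstructions and no homotopy classes to track or correct. What remains of shadowing is a rounding argument, proved in full as Lemma 5.2.

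Theorem D is deduced in [BMW] from [CDMW] and shadowing. We prove it directly by rounding cochains. This method comes from [CDMW] and Guth [Gu].

For Theorem E we use essentially the same map $f$ as [BMW], and the quadratic growth behind the example is their discovery. We take $g$ to be $f$ composed with complex conjugation. This symmetry replaces their computation of the top obstruction. The lower bound then comes from two integrals in the style of Whitehead [Wh] and Gromov [Gr1], without minimal models or scalability.

For Theorem B we follow the plan of [BMW, §5], which draws on Gromov [Gr1] and Nabutovsky–Rotman [NR]. A moving average replaces cellular approximation in a space of paths. For certain manifolds and coefficients, bounds independent of the degree are now known; see [Wa, Theorem 3.1].

### 1.4. Outline of the paper

In §2 we fix conventions, and in §3 we prove Theorem B. In §4 we recall the classical facts used in §5 to prove Theorems C and D. Theorem E is proved in §6, which can be read on its own.

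## 2. Definitions and general facts

We realize a complex with vertex set $V$ inside the standard simplex of $\mathbb R^V$ and give it the path metric. Lipschitz constants are measured on each component. Bilipschitz changes of metric affect only the constants in Theorems C–E, and §3 works as written for any metric on $Y$ bilipschitz to the standard one. We fix a vertex $y_0\in Y$. Vertices are ordered, and products carry the usual triangulation with no new vertices. The interval $[0,N]$ has its vertices at the integers.

Every class in $H_m(E,E_L)$ is carried by a map $(Z,Z_0)\to(E,E_L)$ from a finite simplicial pair of dimension at most $m$. To prove $(*)$, it suffices to deform each such map into $E_{L'}$ while keeping $Z_0$ in $E_{L'}$.

We will use the following standard form of simplicial approximation (compare [CDMW, §2]).

**Lemma 2.1.** *Let $Z$ be a finite complex, and let $F_0,F_1:Z\times X\to Y$ be continuous and $L$-Lipschitz on each $\{z\}\times X$. There is a triangulation $K$ of $Z\times X$ with the following properties, where $C=C(Y,\dim K)$.*

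1. *A map $K\to Y$ which is $B$-Lipschitz on each simplex, in its standard metric, is $CB(L+1)$-Lipschitz on each $\{z\}\times X$.*
2. *Each $F_i$ has a simplicial approximation on $K$. The linear homotopy to it is $C(L+1)$-Lipschitz on each $\{z\}\times X$ at all times.*

*Proof.* Let $\lambda$ be a Lebesgue number for the cover of $Y$ by open stars. Subdivide $X$ edgewise [EG] into simplices uniformly bilipschitz to regular ones, of size a small fixed multiple of $\lambda/(L+1)$. Subdivide $Z$ so finely that each $F_i$ takes every vertex star of the product triangulation $K$ to a set of diameter less than $\lambda$.

Then simplicial approximations exist, and (1) follows by rescaling the $X$ factor. Finally, (2) follows from (1), since a convex combination of two maps has Lipschitz constant at most the larger of theirs. ∎

## 3. Loop spaces

*Proof of Theorem B.* Write $S^1=\mathbb R/\mathbb Z$, and let $z\mapsto\gamma_z$ be a map $(Z,Z_0)\to(E,E_L)$ with $\dim Z\le m$. Constants $C\geq 1$ depend only on $Y$.

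We first move the loops mostly into the 1-skeleton $Y^{(1)}$. Take $N$ large and subdivide $Z$ finely. Then for each vertex $v$ of $Z$ and each $j\in\mathbb Z/N$ there is a vertex $y(v,j)$ of $Y$ whose open star contains $\gamma_z(t)$ whenever $z\in\operatorname{star}(v)$ and $|t-j/N|\le1/N$.

Given $z\in Z$, cut $[0,1)$ into consecutive intervals, labelled by the vertices of $Z$, whose lengths are the barycentric coordinates of $z$. This gives at most $m+1$ cut points on $S^1$. Let $v(z,t)$ be the label at $t$, and set

$$\gamma'_z(t)=N\int_t^{t+1/N}y\big(v(z,u),\lfloor Nu\rfloor\big)\,du .$$

Every vertex in this average belongs to the smallest simplex containing $\gamma_z(t)$. So $\gamma'_z$ is a $CN$-Lipschitz loop in $Y$, continuous in $z$ and linearly homotopic to $\gamma_z$.

Let $B_z$ be the set of $t$ for which $[t,t+1/N]$ contains a cut point. It has measure at most $(m+1)/N$, and its indicator function varies continuously with $z$ in $L^1$. For $t\notin B_z$ at most two vertices are averaged, so $\gamma'_z(t)\in Y^{(1)}$.

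Since $Y$ is simply connected, there is a Lipschitz homotopy, fixing $y_0$, from $\mathrm{id}_Y$ to a map which collapses $Y^{(1)}$ to $y_0$. Follow the linear homotopy by this one. We obtain a continuous family $h_z:S^1\times[0,1]\to Y$ such that:

- on the bottom circle, $h_z=\gamma_z$;
- on vertical segments, $h_z$ has speed at most $C$;
- on the top circle, $h_z$ has speed at most $CN\mathbf 1_{B_z}$.

In the based case, $h_z$ sends $\{0\}\times[0,1]$ to $y_0$.

Now deform the bottom circle of the cylinder to the top circle in three stages. First grow a whisker up $\{0\}\times[0,1]$. Next, for $a\in[0,1]$, use the loop which goes up at $0$, along the top to $a$, down at $a$, and along the bottom to $1$. Finally retract the remaining whisker by sliding the starting point upward.

Measure length with weight $L+1$ on the bottom, $C$ on vertical segments, and $1+CN\mathbf 1_{B_z}$ on the top. Parametrize each loop at constant weighted speed, which is continuous in all parameters, and compose with $h_z$.

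The resulting homotopy starts at $\gamma_z$ and ends at a loop with Lipschitz constant at most $1+C(m+1)$. For $z\in Z_0$ the weights dominate the speed of $h_z$. For these $z$, every loop in the homotopy therefore has Lipschitz constant at most $L+2+2C+C(m+1)$. ∎

## 4. Tools from classical homotopy theory

### 4.1. Maps as cochains

The Lipschitz singular simplices of $Y$ form a Kan complex $S$, which is weakly equivalent to $Y$ by simplicial approximation. Put $\pi_k=\pi_k(Y)$; these groups are finitely generated by Serre's theorem. All cochains are normalized. We use the Postnikov decomposition in the following form [May, §§8, 9, 25].

There is a simplicial deformation retraction of $S$ onto a minimal subcomplex $Y_\infty$ with vertex $y_0$. There is a tower of Kan fibrations $Y_\infty\to\cdots\to Y_2\to Y_1=*$, and $Y_\infty\to Y_k$ is bijective on simplices of dimension at most $k$. Each $Y_k\to Y_{k-1}$ is the principal $K(\pi_k,k)$-fibration defined by a cocycle $\kappa_k\in C^{k+1}(Y_{k-1};\pi_k)$. Explicitly, there is a cochain $c_k\in C^k(Y_k;\pi_k)$ with $\delta c_k=\kappa_k$, and pulling it back gives a bijection

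$$\{\text{lifts of }g:Q\to Y_{k-1}\text{ to }Y_k\}\cong\{c\in C^k(Q;\pi_k):\delta c=g^*\kappa_k\}.\tag{4.1}$$

We omit pullbacks along the tower, and the map $\pi_k\to\pi_k\otimes\mathbb R$, from the notation.

### 4.2. The minimal model

Let $A(Q)$ be the algebra of real polynomial forms on a simplicial set $Q$. Integration $I$ and the Whitney map $W$ are chain maps from forms to cochains and back. Dupont's operator $s$ on forms has degree $-1$. All three are natural in $Q$ and satisfy

$$IW=1,\qquad 1-WI=ds+sd,\qquad Is=0,\quad sW=0,\quad s^2=0;$$

see [Dup] and [Get, §3].

We build minimal models $\mu:\mathcal M(k)\to A(Y_k)$ inductively, starting from $\mathcal M(1)=\mathbb R$. Place $V_k=\operatorname{Hom}(\pi_k,\mathbb R)$ in degree $k$. Since $\mu$ is a cohomology isomorphism at stage $k-1$, we can choose closed elements $dv\in\mathcal M(k-1)$, linear in $v\in V_k$, and a cochain $\tau_k\in C^k(Y_{k-1};\pi_k\otimes\mathbb R)$ such that

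$$I\mu(dv)=v(\kappa_k+\delta\tau_k).\tag{4.2}$$

Put $\mathcal M(k)=\mathcal M(k-1)\otimes\Lambda V_k$ and

$$\mu(v)=Wv(c_k+\tau_k)+s\mu(dv).\tag{4.3}$$

Then $d\mu(v)=\mu(dv)$, and

$$I\mu(v)=v(c_k+\tau_k),\qquad s\mu(v)=0.\tag{4.4}$$

On the fiber $K(\pi_k,k)$, the form $\mu(v)$ represents the class $v$. The Hirsch lemma [GM] says that an extension with this property is again a cohomology isomorphism. The union of the $\mathcal M(k)$ is the real minimal model of $Y$.

If $Y$ is rationally an H-space, this model has $d=0$. To say that $Y$ has *positive weights* means that the model has a second grading, compatible with products and preserved by $d$, which is positive in positive degrees. In that case let $\rho_t$ multiply elements of weight $j$ by $t^j$. The $\rho_t$ are endomorphisms of each $\mathcal M(k)$, polynomial in $t$. We have $\rho_1=\mathrm{id}$, and $\rho_0=0$ in positive degrees.

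### 4.3. Bounded objects

Fix the choices above and a dimension $n$. Let $Q$ range over finite simplicial complexes of dimension at most $n$. An object on $Q$ is *bounded* if its restrictions to simplices lie in a set specified independently of $Q$ and of the object. This set must be:

- finite, for a map from $Q$ to $S$ or $Y_k$;
- bounded, for a cochain with values in a finite-dimensional real vector space;
- of bounded polynomial degree and with bounded coefficients, for an element of $A(Q)$ or $\Lambda(t,dt)\otimes A(Q)$.

A homomorphism on $\mathcal M(k)$ is bounded if it is bounded on a basis of generators. In each statement below, the bounds in the conclusion depend only on $Y$, $n$ and the bounds in the hypothesis. We place no limit on the number of simplices meeting at a vertex.

Sums, products, $d$, $\delta$, $I$, $W$, $s$ and integration in $t$ preserve boundedness, because they are fixed linear or bilinear operations on each simplex. Pulling back a fixed form or cochain by a bounded map gives a bounded result. The retraction of $S$ moves a bounded map into $Y_\infty$ by a bounded homotopy.

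Finite generation of $\pi_k$ has two consequences. First, a lift in (4.1) is bounded if $g$ and the real image of $c$ are bounded. Second, any cochain $b$ with values in $\pi_k\otimes\mathbb R$ can be *rounded*: we can write $b=[b]+\{b\}$, where $[b]$ has values in $\pi_k$, $\{b\}$ is bounded, and both vanish wherever $b$ does.

## 5. Bounded length bars

Theorems C and D reduce to the following statement.

**Proposition 5.1.** *Let $K$ be a finite complex and $F:K\times[0,1]\to Y$ a homotopy between simplicial maps. Assume either that*

*(a) $Y$ has positive weights and $F_1\equiv y_0$, or that*

*(b) $Y$ is rationally an H-space.*

*Then $F$ is homotopic, relative to its ends, to a homotopy whose time slices are $C(Y,\dim K)$-Lipschitz on each simplex of $K$.*

Any bounded map $K\times[0,N]\to S$ has such time slices, however large $N$ is, because it uses only a fixed finite set of Lipschitz simplices.

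*Proof of Theorems C and D.* Let $f_*\in E_L$ be the constant map to $y_0$ in Theorem C, and arbitrary in Theorem D. Consider a disk $(D^k,S^{k-1})\to(E,E_L)$ with $k\ge1$. Deform it relative to the boundary so that its center maps to $f_*$. In polar coordinates it is now a homotopy between two maps $S^{k-1}\times X\to Y$, the second of which is $(z,x)\mapsto f_*(x)$.

Apply Lemma 2.1 to these two maps. At each end, insert the linear homotopy to the simplicial approximation together with its reverse. Then apply Proposition 5.1 to the part between the two simplicial maps. This deforms the disk, relative to its boundary, into $E_{C(L+1)}$.

We finish by induction on skeleta, as in [BMW]. Given $(Z,Z_0)\to(E,E_L)$, move the vertices outside $Z_0$ to $f_*$. Then deform the simplices outside $Z_0$ as above, in order of dimension, extending each deformation over $Z$. After $m$ rounds the image lies in $E_{C(Y,\dim X,m)(L+1)}$. ∎

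### 5.1. Targets with positive weights

We first show that, when there is no relative cohomology, a bounded extension by forms gives a bounded extension by maps.

**Lemma 5.2.** *Suppose $\dim Q\le n$ and $H^j(Q,Q_0;G)=0$ for all $j\geq2$ and all $G$. Let $f:Q_0\to Y_\infty$ be bounded. If $f^*\mu$ extends to a bounded homomorphism $\varphi:\mathcal M(n)\to A(Q)$, then $f$ extends to a bounded map $Q\to Y_\infty$.*

*Proof.* By induction on $k\le n$ we construct a bounded map $g_k:Q\to Y_k$ extending the projection of $f$, and a bounded homomorphism

$$\Phi:\mathcal M(k)\to\Lambda(u,du)\otimes A(Q).$$

We require that $\Phi$ equal $\varphi$ at $u=0$, equal $g_k^*\mu$ at $u=1$, and restrict to $1\otimes f^*\mu$ on $Q_0$. The case $k=1$ is trivial, and the case $k=n$ proves the lemma.

Suppose $g=g_{k-1}$ and $\Phi|_{\mathcal M(k-1)}$ are given. Let $\int_0^u$ denote integration of the coefficient of $du$, so that $d\int_0^u\xi+\int_0^ud\xi=\xi-\xi|_{u=0}$. For $v\in V_k$ put

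$$\omega_v=\varphi(v)+\int_0^1\Phi(dv).$$

This form is bounded, equals $f^*\mu(v)$ on $Q_0$, and satisfies $d\omega_v=g^*\mu(dv)$. Define a bounded cochain $z\in C^k(Q;\pi_k\otimes\mathbb R)$ by

$$v(z+g^*\tau_k)=I\omega_v\qquad(v\in V_k).$$

By (4.2), $\delta z=g^*\kappa_k$. By (4.4), $z=f^*c_k$ on $Q_0$.

Since $H^{k+1}(Q,Q_0;\pi_k)=0$, some $c\in C^k(Q;\pi_k)$ satisfies the same two equations. Since $H^k(Q,Q_0;\mathbb R)=0$, we have $z-c=\delta b$ for some $b$ vanishing on $Q_0$. The $\pi_k$-valued cochain $c+\delta[b]$ has real image $z-\delta\{b\}$, which is bounded. By (4.1), it defines a bounded lift $g_k$ extending the projection of $f$.

It remains to extend $\Phi$. By (4.3),

$$g_k^*\mu(v)=WI\omega_v-dWv\{b\}+sd\omega_v=\omega_v-d\eta_v,\qquad\text{where }\eta_v=s\omega_v+Wv\{b\}.$$

The form $\eta_v$ is bounded, and it vanishes on $Q_0$ by (4.4). Set

$$\Phi(v)=\varphi(v)+\int_0^u\Phi(dv)-d(u\eta_v).$$

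This is bounded, satisfies $d\Phi(v)=\Phi(dv)$, and has the three required restrictions. ∎

**Lemma 5.3.** *Suppose $Y$ has positive weights, $P$ is a finite contractible complex of dimension less than $n$, and $f:P\to Y_\infty$ is bounded. Then for some $N$ there is a bounded homotopy $P\times[0,N]\to Y_\infty$ from the constant map to $f$.*

*Proof.* For a generator $v$, let $\theta_v=f^*\mu(\rho_tv)\in A(P)[t]$. This is bounded. We claim that there is a homomorphism $\Psi:\mathcal M(n)\to\Lambda(t,dt)\otimes A(P)$ of the form

$$\Psi(v)=\theta_v-dt\wedge\beta_v ,$$

where $\beta_v\in A(P)[t]$ has bounded polynomial degree. Its coefficients may be large.

Suppose $\Psi$ is defined on $\mathcal M(k-1)$, and let $v$ be a basis element of $V_k$. The form $\Psi(dv)-d\theta_v$ is closed. It vanishes modulo $dt$, because $f^*\mu\rho_t$ is a homomorphism for each $t$. So it equals $dt\wedge\gamma$, where $\gamma$ is a polynomial in $t$ whose coefficients are closed $k$-forms on $P$. By induction, $\gamma$ has bounded polynomial degree.

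As $P$ is contractible, we can solve $\delta b=I\gamma$ coefficient by coefficient. Then $\beta_v=s\gamma+Wb$ has bounded polynomial degree, and its differential along $P$ is $\gamma$. Thus $d\Psi(v)=\Psi(dv)$, which proves the claim.

Pull $\Psi$ back to $Q=P\times[0,N]$ by taking $t$ to be the last coordinate divided by $N$. The forms $\theta_v$ are bounded independently of $N$. On each simplex, $dt$ has coefficients $O(1/N)$. Since $P$ is finite, the coefficients of all the forms $dt\wedge\beta_v$ are at most $1$ once $N$ is large.

We obtain a bounded homomorphism $\mathcal M(n)\to A(Q)$. At $t=0$ it is induced by the constant map, and at $t=1$ by $f$. For $Q_0=P\times\{0,N\}$ and $j\ge2$ we have $H^j(Q,Q_0;G)=H^{j-1}(P;G)=0$, so Lemma 5.2 applies. ∎

*Proof of Proposition 5.1(a).* Regard $F$ as a map on the cone over $K$. By relative simplicial approximation [Ze], we may assume that it is simplicial on a subdivision $P$ of the cone, with $K$, the apex and their images unchanged. A simplicial map to the finite complex $Y$ is bounded, no matter how fine $P$ is.

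Retract this map into $Y_\infty$ and apply Lemma 5.3. This gives a bounded nullhomotopy $G$ of $F:P\to Y$. Its restriction $G|_K$ has the required time slices.

To compare $G|_K$ with $F$, view $G$ as a square in $\operatorname{Map}(K,Y)$, parametrized by the cone coordinate and time. Its sides are $F$, $G|_K$, a constant path, and the loop of constant maps traced by the apex. That loop is contractible because $\pi_1(Y)=0$. Hence $G|_K$ is homotopic to $F$ relative to the ends. ∎

### 5.2. Rational H-spaces

*Proof of Proposition 5.1(b).* Make $F$ Lipschitz relative to its ends, and retract it into $Y_\infty$. This adds a bounded homotopy at each end. So we may assume that $F:K\times[0,1]\to Y_\infty$ is a map of simplicial sets with bounded ends. Extend it to a map $g$ on $Q=K\times[0,N]$ which is stationary after time $1$, and put $Q_0=K\times\{0,N\}$.

The minimal model has $d=0$, so $z_k=c_k+\tau_k$ is a cocycle by (4.2). We claim that for large $N$ there is a cochain $b_k$ vanishing on $Q_0$ such that

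$$g^*z_k+\delta b_k\quad\text{is bounded.}\tag{5.1}$$

Let $a_0,a_1$ be the restrictions of $g^*z_k$ to the two ends. Define a cochain $e$ on $K$ by $e(\sigma)=\langle g^*z_k,[0,N]\times\sigma\rangle$. It is independent of $N$ and satisfies $\delta e=a_1-a_0$. With $t$ the last coordinate divided by $N$, the form

$$\theta=(1-t)Wa_0+tWa_1+dt\wedge We$$

is closed, and it is bounded once $N$ is large. The cocycle $I\theta-g^*z_k$ vanishes on $Q_0$ and on every prism $[0,N]\times\sigma$. It therefore vanishes on $H_k(Q,Q_0)$, so it is a relative coboundary. This proves the claim.

Fix an $N$ which works for all $k\le\dim Q$. Homotopies of $g$ relative to $Q_0$ preserve (5.1), with a new $b_k$ and the same bounded cocycle.

Suppose by induction that the projection of $g$ to $Y_{k-1}$ is bounded. Change its projection to $Y_k$ by adding $\delta[b_k]$ to $g^*c_k$. This change is a homotopy over $Y_{k-1}$, relative to $Q_0$. Indeed, in (4.1) for $Q\times[0,1]$, add to the pullback of $g^*c_k$ the coboundary of $[b_k]$ extended by zero from $Q\times\{1\}$. Lift this homotopy to $Y_\infty$ relative to $Q_0$.

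For the new map, $g^*z_k$ differs from the cocycle (5.1) by $\delta\{b_k\}$, so it is bounded. Hence $g^*c_k=g^*z_k-g^*\tau_k$ is bounded, and so is the projection of $g$ to $Y_k$. When $k=\dim Q$, the map $g$ itself is bounded. ∎

## 6. Examples with bars of unbounded length

Let $X=\mathbb CP^2\times S^3$, with its standard Riemannian metric and product cell structure. Let $Y=S^3\vee S^3\subset S^3\times S^3$, and let $\iota_1,\iota_2$ be the inclusions of the two spheres. Let $x$ be the Kähler form on $\mathbb CP^2$ with integral $1$ over $S^2=\mathbb CP^1$. Complex conjugation gives a cellular, orientation-preserving isometry $\sigma$ of $X$ with $\sigma^*x=-x$.

### 6.1. A discriminant

Choose a 3-form $a$ on $S^3$ with integral $1$, supported away from the base point. Its two pullbacks $a_1,a_2$ to $S^3\times S^3$ satisfy $a_1\wedge a_2=0$ on a neighborhood $U$ of $Y$.

Consider smooth maps $f:X\to U$ such that $\int_Xf^*a_1\wedge x^2=1$ and $f^*a_2$ is exact. For a primitive $\alpha$ of $f^*a_2$, put

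$$h=\int_Xf^*a_1\wedge\alpha\wedge x,\qquad q=\int_Xf^*a_1\wedge\alpha^2 .$$

**Lemma 6.1.** *The number $\Delta(f)=h^2-q$ is independent of $\alpha$ and invariant under smooth homotopy in $U$.*

*Proof.* The form $f^*a_1\wedge\alpha$ is closed, since $a_1\wedge a_2=0$. Adding to $\alpha$ a closed form in the class $\lambda[x]$ therefore changes $(h,q)$ to $(h+\lambda,\ q+2\lambda h+\lambda^2)$. This preserves $h^2-q$.

Given a homotopy $H$, choose a primitive of $H^*a_2$ on $X\times[0,1]$. Both integrands are then closed on $X\times[0,1]$, and Stokes' theorem applies. ∎

**Lemma 6.2.** *If such a map $f$ has image in $Y$ and is homotopic to $f\sigma$ through $M$-Lipschitz maps to $Y$, then $|\Delta(f)|\le CM^9$.*

*Proof.* We may replace the homotopy by a piecewise smooth path $f_t$ of smooth $CM$-Lipschitz maps to $U$, with the same ends. To do so, smooth finitely many closely spaced time slices as maps to $\mathbb R^8$, interpolate linearly, and project to $S^3\times S^3$.

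Let $\alpha_t$ be the coexact primitive of $f_t^*a_2$. By Hodge theory it is continuous in $t$, and

$$\|\alpha_t\|_{L^2}\le C\|f_t^*a_2\|_{L^2}\le CM^3.$$

Since also $\|f_t^*a_1\|_\infty\le CM^3$, the corresponding integrals $h_t,q_t$ satisfy $|q_t|\le CM^9$.

As $\sigma$ is an isometry, $\alpha_1=\sigma^*\alpha_0$, and hence $h_1=-h_0$. So $h_t=0$ for some $t$. At that time, $|\Delta(f)|=|q_t|\le CM^9$. ∎

### 6.2. Construction of homotopic maps

Let $r:\mathbb R^3\to S^3$ be a smooth $O(L)$-Lipschitz map of degree $L^3$ which sends everything outside the ball of radius $1/2$ to the base point. It can be made from $L^3$ small copies of one map of degree one. On the unit sphere $S^5\subset\mathbb R^3\times\mathbb R^3$, define $w(u_1,u_2)=(r(u_1),r(u_2))$. This map has image in $Y$ and represents the Whitehead product $\pm L^6[\iota_1,\iota_2]$.

For $j\geq1$, the top cell of $\Sigma^j\mathbb CP^2$ is attached by a suspension class of order two. Therefore:

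$$\text{every self-map of $S^{j+2}$ of even degree extends to a map }\Sigma^j\mathbb CP^2\to S^{j+2}.\tag{6.1}$$

Split $S^3$ into hemispheres $D_\pm$, with the base point on the equator. Collapsing $(\mathbb CP^2\times D_+)\cup(*\times S^3)$ in $X$ gives $\Sigma^3\mathbb CP^2$. By (6.1), there is a smooth map $e:X\to S^5$, independent of $L$, which sends a neighborhood of the collapsed set to the base point and has degree $2$ on $S^2\times S^3$. Let $p:S^3\to S^3$ be a smooth map of degree one sending a neighborhood of $D_-$ to the base point. Define

$$f_*(z,u)=\iota_1p(u),\qquad f(z,u)=\begin{cases}\iota_1p(u),&u\in D_+,\\ w(e(z,u)),&u\in D_-.\end{cases}$$

The map $f$ is smooth and $O(L)$-Lipschitz. We have $\int_Xf^*a_1\wedge x^2=1$, since $f=f_*$ on $*\times S^3$.

**Lemma 6.3.** *The form $f^*a_2$ is exact, and $\Delta(f)=4L^{12}$.*

*Proof.* Let $\beta$ be a primitive of $r^*a$ in the variable $u_2$, so that $d\beta=w^*a_2$ on $S^5$. Stokes' theorem on the 6-ball gives $\int_{S^5}w^*a_1\wedge\beta=\pm L^6$.

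The form $\alpha=e^*\beta$ is a primitive of $f^*a_2$ and vanishes over $D_+$. So $f^*a_1\wedge\alpha^j=e^*(w^*a_1\wedge\beta^j)$ for $j=1,2$. For $j=1$ this gives $h=\pm2L^6$, because $x$ is Poincaré dual to $S^2\times S^3$. For $j=2$ it gives $q=0$, because a 7-form on $S^5$ is zero. ∎

**Lemma 6.4.** *The maps $f$ and $f\sigma$ are homotopic.*

*Proof.* We first show, as in [BMW, §8], that $f$ and $f_*$ are homotopic on the 5-skeleton. They agree on the 4-skeleton $\mathbb CP^2\vee S^3$, and they differ on the 5-cell by $\pm2L^6[\iota_1,\iota_2]$.

For even $d$, (6.1) gives a self-homotopy of $f_*$ on the 4-skeleton which is stationary on $S^3$ and maps $S^2\times[0,1]$ to the second sphere with degree $d$. The obstruction to extending it over the 5-cell, as a self-homotopy of $f_*$, is $\pm d[\iota_1,\iota_2]$. Indeed, the quotient $S^2\times[0,1]\times S^3\to\Sigma S^2\times S^3$ identifies the cell to be filled with the top cell of a product of two 3-spheres, which are mapped by $d\iota_2$ and $\iota_1$. For one of the choices $d=\pm2L^6$, this obstruction cancels the difference between $f$ and $f_*$.

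The only remaining cell of $X$ has dimension $7$. So $f$ is homotopic to a map $f'$ which equals $f_*$ off this cell and differs from $f_*$ on it by some $\gamma\in\pi_7(Y)$. Now $f_*\sigma=f_*$, and $\sigma$ has degree $+1$ on the 7-cell. Hence $f'\sigma$ also equals $f_*$ off the cell and differs from it by $\gamma$. Thus $f\simeq f'\simeq f'\sigma\simeq f\sigma$. ∎

*Proof of Theorem E.* Take $g=f\sigma$, which is homotopic to $f$ by Lemma 6.4. By Lemmas 6.2 and 6.3, a homotopy through $M$-Lipschitz maps requires $4L^{12}\le CM^9$. So $M>cL^{4/3}$ for a suitable $c>0$.

The class $[f]-[g]$ in $H_0$ is therefore present at Lipschitz constant $CL$ and still nonzero at $cL^{4/3}$. It eventually dies, since some homotopy from $f$ to $g$ is Lipschitz. This gives the stated bar. ∎

**Remark 6.5.** The same argument covers $S^2\times S^2\times(S^3\vee S^3)$, the second domain in [BMW, Theorem 8.1]. It suffices to treat its retract $S^2\times S^2\times S^3$. Pull $f$ back along the symmetric product map $\mathbb CP^1\times\mathbb CP^1\to\mathbb CP^2$, which commutes with conjugation. The area forms $x_1,x_2$ give two integrals $h_1,h_2$ in place of $h$. The computation in Lemma 6.1 shows that $2h_1h_2-q$ is invariant, and here it equals $8L^{12}$. Conjugation reverses the sign of $h_1$, so $|q|=8L^{12}$ at some time in any homotopy.
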